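\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vb}{\bar v}
\newcommand{\rb}{\rho_{\rm b}}
\newcommand{\mb}{m_{{\rm b}\alpha}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sU}{{\sf U}}
\newcommand{\tu}{\tilde u}
\newcommand{\pf}{\noindent{\bf Proof\,:} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\title{\bf Electron Magnetohydrodynamics for Charges\\ Coupled to the Maxwell Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider $N$ like charges in the Abraham model, in a periodic box of side
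$L$ with a neutralizing background. The charge, bare mass and radius of each
particle are fixed, and the charges need not be small. We prove a stability
estimate for the exact dynamics whose constants depend neither on $N$ nor on
the strength of the fields, and deduce two macroscopic equations. If the
charges are $\eps^{-1}$ apart and $L$ is of order $\eps^{-3/2}$, a cold flow
obeys electron magnetohydrodynamics with the renormalized mass. In the
thermodynamic limit at fixed density, the magnetic field follows any smooth
solution of the nonlinear Hall equation for times of order $L^2$. The relative
error is of order $\beta^{1/2}$, where $\beta$ is the ratio of microscopic to
magnetic energy. The results hold for every initial state that satisfies an
energy bound. No noise or ergodic hypothesis is used.
\end{abstract}

\section{Introduction}

The motion of slow charges is commonly described by the Darwin Lagrangian.
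With $c=1$, and without the quartic correction to the kinetic energy, it reads
\begin{equation}\label{LD}
 {\cal L}_{\rm D}=\sum_\al\frac{m_\al}{2}v_\al^2
 -\frac12\sum_{\al\ne\al'}\frac{e_\al e_{\al'}}{4\pi|q_\al-q_{\al'}|}
 \Big(1-\frac12\big[v_\al\cdot v_{\al'}+(v_\al\cdot n)(v_{\al'}\cdot n)\big]\Big),
\end{equation}
where $n$ is the unit vector along $q_\al-q_{\al'}$. Kunze and Spohn
\cite{KS} derived the Darwin dynamics from the coupled system of charges and
Maxwell field, for a fixed number of sufficiently small charges. In \cite{KS2}
they added the radiation reaction.

The physical system named in \cite{KS} is an ionized gas. There $N$ is
enormous, and this changes the ordering of the terms in (\ref{LD}). If the
charges fill a region of diameter $L$ and move coherently, the velocity
dependent part of the double sum is of order $Ne^2/(mL)$ relative to the
kinetic energy, however slow the motion. In a large sample the Darwin term
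therefore dominates. Our aim is to derive the resulting dynamics from the
Maxwell--Lorentz equations, uniformly in $N$.

The answer is easy to guess. Let the charges move in a static background of
charge density $-\rb$. The Coulomb term forces their own charge density to be
$\rb$. For a flow with velocity $u$, the Darwin term becomes the magnetic
energy $\frac12\int B^2$, where $\nabla\wedge B=\rb u$. In dimensionless form
the constrained Lagrange equations are
\begin{equation}\label{emhd}
 \lambda^2(\partial_\tau\sU+\sU\cdot\nabla\sU)=\sE+\sU\wedge\sB,\quad
 \partial_\tau\sB=-\nabla\wedge\sE,\quad
 \nabla\wedge\sB=\nu\sU,\quad \nabla\cdot\sB=0 .
\end{equation}
Here $\nu>0$ is the profile of the background and $\lambda$ is the skin depth
divided by $L$. This system is called electron magnetohydrodynamics
\cite{KCY}. For $\lambda=0$ it reduces to the Hall equation
\begin{equation}\label{hall}
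 \partial_\tau\sB=\nabla\wedge\big(\nu^{-1}(\nabla\wedge\sB)\wedge\sB\big),
\end{equation}
which is used for whistler waves and for the magnetic field in the crust of a
neutron star \cite{GR}.

We now specify the microscopic dynamics. The charges move on the torus
$\Lambda=(\mathbb R/L\mathbb Z)^3$. Their radius is the unit of length, and
their common form factor satisfies
\[
 0\le\varphi\in C_0^\infty(\mathbb R^3),\quad \varphi\mbox{ radial},\quad
 \varphi(x)=0\mbox{ for }|x|\ge1,\quad \int\varphi=1 .
\]
Particle $\al$ has position $q_\al$, velocity $v_\al=\dot q_\al$, bare mass
$\mb>0$ and charge $e_\al>0$. (For electrons one reverses the sign of the
fields.) With $\rho_\al=e_\al\varphi(\cdot-q_\al)$ and
$\gamma_\al=(1-v_\al^2)^{-1/2}$, the Abraham model \cite{S} is
\begin{gather}
 \partial_tB=-\nabla\wedge E,\quad
 \partial_tE=\nabla\wedge B-\sum_\al\rho_\al v_\al,\quad
 \nabla\cdot E=\sum_\al\rho_\al-\rb,\quad \nabla\cdot B=0,\label{max}\\
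 \frac{d}{dt}(\mb\gamma_\al v_\al)=\int\rho_\al\,(E+v_\al\wedge B).\label{lor}
\end{gather}
The background is smooth and $\int\rb=\sum_\al e_\al$. In the energy space this
is a locally Lipschitz perturbation of the free Maxwell equations, and the
energy is conserved. Hence solutions are global, unique and continuous in the
data, cf.~\cite{KoS}.

Let the mean distance between the charges be of order $\eps^{-1}$. The Coulomb
energy of two neighbours is then of order $\eps$, so random velocities of order
$\sqrt\eps$ must be allowed for. This is the scaling of \cite{KS}. The skin
depth is of order $\eps^{-3/2}$. If $L$ has this size, we obtain (\ref{emhd})
for flow speeds $\vb$ with $\sqrt\eps\ll\vb\ll1$. The mass entering $\lambda$
includes the electromagnetic mass.

If instead $L\to\infty$ at fixed density, a magnetic field of strength $B_*$
is carried by a drift $\vb=B_*/(\eps^3L)$, and it changes over times
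$\eps^3L^2/B_*$. The drift is now far slower than the random motion, and we
have no control on individual trajectories. We nevertheless obtain
(\ref{hall}), provided only that the magnetic energy dominates the remaining
energy.

Earlier derivations of continuum equations from the Abraham model concern the
mean field limit. Golse \cite{Go} treats charges of macroscopic radius, and
Lazarovici \cite{La} reaches the Vlasov--Maxwell system for radii larger than
$N^{-1/12}L$. In both cases each charge overlaps with a diverging number of
others. More is known for instantaneous Coulomb forces. Duerinckx and Serfaty
\cite{Se} derived the pressureless Euler--Poisson system, and He and Lin
\cite{HL} recently derived the Vlasov--Poisson system for short times. The
incompressible Euler equation, which is formally (\ref{emhd}) with
$\lambda=\infty$, was obtained by Han-Kwan and Iacobelli \cite{HI}. Rosenzweig
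and Serfaty \cite{RS} extended this to the range which in our units reads
$\eps\ll\vb^2$. For a prescribed magnetic field see \cite{BCY}. None of these
Coulomb systems has a dynamical Maxwell field. Starting from the
Vlasov--Maxwell system, rather than from particles, Brenier, Mauser and Puel
\cite{BMP} and Puel and Saint-Raymond \cite{PS} derived (\ref{emhd}) with
$\lambda>0$. We know of no previous derivation of (\ref{emhd}) or (\ref{hall})
from particle dynamics.

Our proof uses a modulated energy, a method due to Brenier \cite{Br} and
applied to Maxwell's equations in \cite{BMP,PS}. As in \cite{LN,Se}, we spread
each charge over the interparticle distance. The accompanying change of
momenta is of the type introduced by Power and Zienau \cite{PZ}. The new
difficulty is the self-field. Its electric energy is much larger than the
energy of the flow, and its magnetic energy is a fixed fraction of the kinetic
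energy. It produces error terms which are linear in the deviation from the
flow and which would ruin a Gronwall argument. We show that they add up to a
total time derivative plus harmless terms, if the mass is renormalized.

\section{Main results}

We first separate off the self-fields. For $0<\eps\le1$ let
$\chi(x)=\eps^3\varphi(\eps x)$, and define $\psi$ and $g$ by
\[
 -\Delta\psi=\varphi-\chi,\qquad \psi(\infty)=0,\qquad g=-\nabla\psi .
\]
By Newton's theorem both vanish for $|x|\ge\eps^{-1}$. We always assume
$L\ge8\eps^{-1}$ and regard them as functions on $\Lambda$. Put
\[
 \chi_\al=e_\al\chi(\cdot-q_\al),\quad \psi_\al=e_\al\psi(\cdot-q_\al),\quad
 g_\al=e_\al g(\cdot-q_\al),\quad M_\al=v_\al\wedge g_\al .
\]
Thus $g_\al$ and $M_\al$ are the truncated Coulomb and Biot--Savart fields of
charge $\al$. The renormalized mass is the one found in \cite{KS},
\begin{equation}\label{mass}
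 m_\al=\mb+\frac43e_\al^2m_{\rm e},\qquad
 m_{\rm e}=\frac12\iint\frac{\varphi(x)\varphi(y)}{4\pi|x-y|}\,dx\,dy .
\end{equation}

A {\em comparison flow} is a triple $(u,\bar E,\bar B)$ of smooth fields on
$\Lambda\times[0,t_*]$ with $\partial_t\bar B=-\nabla\wedge\bar E$ and
$\nabla\cdot\bar B=0$. Its acceleration and charge density are
\[
 a=\partial_tu+u\cdot\nabla u,\qquad \sigma=\rb+\nabla\cdot\bar E .
\]
It need not satisfy the other equations exactly. The defects are
\begin{equation}\label{res}
 f_\al=e_\al\big(\varphi*\bar E+u\wedge(\varphi*\bar B)\big)-m_\al a,\qquad
 s=\nabla\wedge\bar B-\partial_t\bar E-\sigma u .
\end{equation}
For some $A\ge1$ and $\vb>0$ we require $A^{-1}\le e_\al,\mb\le A$ and
\begin{equation}\label{hyp}
 |\partial_t^i\nabla^ju|\le A\,\frac{\vb^{1+i}}{L^{i+j}}\quad(i+j\le2),\qquad
 |\partial_t^i\nabla^j\sigma|\le A\,\frac{\eps^3\vb^{i}}{L^{i+j}}\quad(i+j\le1).
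\end{equation}

Given a solution of (\ref{max}), (\ref{lor}), we write $u_\al=u(q_\al,t)$ and
introduce the deviations
\[
 w_\al=v_\al-u_\al,\qquad D=E-\bar E-\sum_\al g_\al,\qquad
 H=B-\bar B-\sum_\al M_\al .
\]
With $\|\cdot\|$ the norm of $L^2(\Lambda)$, the {\em excess energy} is
\begin{equation}\label{K}
 \cK=\sum_\al\gamma_\al w_\al^2+\|D\|^2+\|H\|^2+\Pi,\qquad
 \Pi=\sum_{\substack{\al\ne\al'\\ |q_\al-q_{\al'}|\le2/\eps}}
 \frac1{1+|q_\al-q_{\al'}|}.
\end{equation}
Our basic result is that it grows only at the rate $\vb/L$ at which the flow
deforms.

\begin{theorem}\label{stab}
There is $\eps_0>0$, depending only on $\varphi$, and there are $v_0,C>0$,
depending only on $\varphi$ and $A$, with the following property. Let
$\eps\le\eps_0$ and $\vb\le v_0$, and assume (\ref{hyp}). Then every finite
energy solution of (\ref{max}), (\ref{lor}) satisfies, for $t\in[0,t_*]$,
\[
 \cK(t)\le Ce^{C\vb t/L}\bigg[\cK(0)+N(\eps+\vb^4)
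 +\frac{L^2}{\vb^2}\sup_{[0,t]}\Big(\sum_\al\|f_\al\|_\infty^2+\|s\|^2\Big)\bigg].
\]
\end{theorem}

For the applications, fix a smooth $\nu>0$ on the unit torus and a smooth
solution $(\sU,\sE,\sB)$ of (\ref{emhd}) for $\tau\in[0,T]$. We set
\begin{equation}\label{scal}
 \rb=\eps^3\nu,\qquad u=\vb\,\sU,\qquad \bar B=B_*\sB,\qquad
 \bar E=\vb B_*\sE,\qquad B_*=\eps^3\vb L,
\end{equation}
with all profiles evaluated at $y=x/L$ and $\tau=\vb t/L$. In the next two
theorems $\eps\le\eps_0$ and $\vb\le v_0$, and the estimates hold for
$0\le t\le TL/\vb$. The constants $v_0$ and $C$ depend on $\varphi$, on the
bounds for $e_\al$ and $\mb$, and on $\nu$, $\lambda$, $T$ and the chosen
solution. They do not depend on $N$, $L$, $\eps$ or $\vb$.

\begin{theorem}[Electron magnetohydrodynamics]\label{thm-emhd}
Let the particles be identical, with charge $e$ and renormalized mass $m$. Let
$\lambda>0$ and $e\eps^3L^2\lambda^2=m$. Put
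$\delta^2=\cK(0)/(N\vb^2)+\eps/\vb^2+\vb^2$. Then
\[
 \frac1N\sum_\al\big|\vb^{-1}v_\al(t)-\sU(q_\al(t)/L,\tau)\big|^2\le C\delta^2 ,
\]
and for every $\theta$ on the unit torus with $\|\theta\|_{C^1}\le1$,
\[
 \Big|\frac{e}{(\eps L)^3}\sum_\al\theta\Big(\frac{q_\al(t)}L\Big)
 -\int\theta\nu\,dy\Big|
 +\Big|\int\theta(y)\Big(\frac{B(Ly,t)}{B_*}-\sB(y,\tau)\Big)dy\Big|\le C\delta .
\]
\end{theorem}

\begin{theorem}[Hall equation]\label{thm-hall}
Let $\lambda=0$, so that $\sB$ solves (\ref{hall}). The particles need not be
identical. Then
\begin{equation}\label{hall-est}
 \int\Big|\frac{B(Ly,t)}{B_*}-\sB(y,\tau)\Big|^2dy\le C(\beta+\vb^2),\qquad
 \beta=\frac{\cK(0)+N(\eps+\vb^2)}{L^3B_*^2}.
\end{equation}
In particular, suppose only that
\begin{equation}\label{ener}
 \sum_\al\gamma_\al+\|E\|^2+\|B-\bar B\|^2\le\Theta N\quad\mbox{at }t=0 .
\end{equation}
Then the integral in (\ref{hall-est}) is at most
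$C\big(\eps^3\Theta B_*^{-2}+B_*^2\eps^{-6}L^{-2}\big)$ for
$0\le t\le T\eps^3L^2/B_*$.
\end{theorem}

Hence, at fixed density and fixed microscopic energy per particle, the
magnetic field converges strongly to the solution of the Hall equation
whenever $1\ll B_*\ll L$. The following lemma provides initial data for both
theorems. It is proved in Appendix~B.

\begin{lemma}\label{data}
(a) Every state satisfies
$\cK\le C\big(\sum_\al\gamma_\al+\|E-\bar E\|^2+\|B-\bar B\|^2\big)$.

\noindent(b) In the setting (\ref{scal}), let the positions be independent
with density proportional to $\rb$, and let the velocities satisfy
${\mathbb E}\,\gamma_\al w_\al^2\le\vartheta$. Then there are initial fields
obeying the constraints in (\ref{max}) for which
${\mathbb E}\,\cK(0)\le C\big(N(\vartheta+\eps)+L^3\vb^2B_*^2\big)$.
\end{lemma}

\noindent{\bf Remarks} (i) In Theorem \ref{thm-emhd}, $N$ is of order
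$\eps^{-3/2}$. For the data of Lemma \ref{data}(b) with $\vartheta=\eps$ and
$\vb=\eps^{1/4}$, the error $\delta$ is of order $N^{-1/6}$ in mean square. For
the same random velocities, Theorem \ref{thm-hall} gives an expected $\beta$ of
order $\eps^4/B_*^2$ as $L\to\infty$. So weak fields suffice in a dilute gas.
\smallskip

\noindent(ii) Smooth solutions are available. For $\lambda>0$ and $\nu=1$, the
field $\Omega=\sB+\lambda^2\nabla\wedge\sU$ is transported like a vorticity by
$\sU=\nabla\wedge(1-\lambda^2\Delta)^{-1}\Omega$, and local existence follows
as for the Euler equation. The Hall equation is not well posed for all smooth
data \cite{JO}. For $\nu=1$ it has the whistler waves
$\sB=(b_0\cos\phi,-b_0\sin\phi,1)$, $\phi=k(y_3+k\tau)$, of any amplitude
$b_0$. If $\nu$ and $\sB=(0,0,\sB_3)$ do not depend on $y_3$, it is a scalar
conservation law, locally solvable for all smooth data.
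\smallskip

\noindent(iii) For strong fields the smooth background may be replaced by a
lattice of fixed ions. See the end of Section 4.
\smallskip

\noindent(iv) The results have three limitations. The mobile charges have one
sign. At fixed $\beta$ we bound the effect of the pressure tensor but do not
compute it. Finally, we do not derive the kinetic Vlasov--Maxwell system for
charges of fixed size, which remains open.

\section{Self-fields and interaction}

Smooth data are dense among the data of finite energy, and $\cK$ is continuous
in the energy norm. We may therefore assume that the solution is smooth. We
take $Av_0\le1/4$ and abbreviate
\[
 \omega=\vb/L,\quad \cR=\cK+N(\eps+\vb^4),\quad M=\sum_\al M_\al,\quad
 b=B-\bar B=H+M,
\]
as well as $a_\al=a(q_\al,t)$ and $\tu_\al=u-u_\al$. By (\ref{hyp}),
\begin{equation}\label{u-bd}
 |\nabla u|\le C\omega,\qquad |\partial_tu|+|a|\le C\omega\vb,\qquad
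 |\tu_\al(x)|\le C\min\{\vb,\omega|x-q_\al|\}.
\end{equation}
Let $l_\al(x)=(1+|x-q_\al|)^{-1}$ for $|x-q_\al|\le\eps^{-1}$, and $l_\al=0$
otherwise. Put $k_\al=l_\al^2$ and $V=\psi*(\varphi+\chi)$. The elementary
bounds we need are collected in the next lemma, which is proved in Appendix A.

\begin{lemma}\label{aux} For $\eps\le\eps_0$ the following hold.
\begin{itemize}
\item[(a)] $|\psi_\al|\le Cl_\al$, $\ |g_\al|+|x-q_\al||\nabla g_\al|\le Ck_\al$,
 and $\|g\|^2=2m_{\rm e}+\cO(\eps)$.
\item[(b)] $\sum_{\al\ne\al'}\int k_\al k_{\al'}\le C\Pi$. For real $c_\al$,
 $\ \|\sum c_\al k_\al\|^2\le C(\sum c_\al^2+\Pi\max c_\al^2)$.
\item[(c)] $\eps^2\|\sum l_\al\|^2+\eps^{-2}\|\sum\chi_\al\|^2
 +\sum_{\al,\al'}\int\chi_\al(l_{\al'}+\eps^{-1}k_{\al'})\le C(N\eps+\Pi)$.
\item[(d)] $V\ge0$, $V(x)=0$ for $|x|\ge2/\eps$, and
 $V+|x||\nabla V|\le C(1+|x|)^{-1}$. Moreover,
 $\Pi\le C\big(\sum_{\al\ne\al'}V(q_\al-q_{\al'})+N\eps\big)$.
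\item[(e)] $K_\al=\gamma_\al(1-u_\al\cdot v_\al)-(1-u_\al^2)^{1/2}$ lies between
 $C^{-1}\gamma_\al w_\al^2$ and $C\gamma_\al w_\al^2$. Moreover,
 $(\gamma_\al-1)|v_\al|\le C(\gamma_\al w_\al^2+\vb^3)$.
\end{itemize}
\end{lemma}
Parts (a) and (b) imply
\begin{equation}\label{b-bd}
 \|b\|^2\le C(\cK+N\vb^2),\qquad\mbox{hence}\qquad \vb^2\|b\|^2\le C\cR .
\end{equation}

We first rewrite the dynamics in terms of $D$, $b$ and the dressed momenta
\[
 P_\al=\mb\gamma_\al v_\al+\int g_\al\wedge b .
\]
The short range forces will be given by the potential
\[
 W=\frac12\sum_{\al\ne\al'}e_\al e_{\al'}V(q_\al-q_{\al'})
 -\sum_\al\int\psi_\al\sigma .
\]

\begin{lemma}\label{dress}
Let $J=\sum\chi_\al v_\al-\sigma u-s$ and
$X_\al=m_\al a_\al+f_\al(q_\al)+e_\al w_\al\wedge(\varphi*\bar B)(q_\al)$.
Then $b$, $H$ and $M_\al$ are divergence free, and
\begin{gather}
 \partial_tb=-\nabla\wedge D,\qquad \partial_tD=\nabla\wedge H-J,\qquad
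 \nabla\cdot D=\sum_\al\chi_\al-\sigma,\label{DH}\\
 \dot P_\al=\int\chi_\al(D+v_\al\wedge b)+\int M_\al\wedge(\nabla\wedge b)
 -\nabla_{q_\al}W+X_\al .\label{Pdot}
\end{gather}
\end{lemma}
\pf Since $g_\al$ is a gradient with divergence $\rho_\al-\chi_\al$, we have
$\nabla\cdot M_\al=0$ and
\begin{equation}\label{gdot}
 \partial_tg_\al=-\nabla(v_\al\cdot g_\al)
 =\nabla\wedge M_\al-(\rho_\al-\chi_\al)v_\al .
\end{equation}
Together with (\ref{max}) and (\ref{res}) this gives (\ref{DH}). The Lorentz
equation becomes
\begin{equation}\label{lor2}
 \frac d{dt}(\mb\gamma_\al v_\al)
 =\int\rho_\al\Big(D+\sum_{\al'}g_{\al'}+v_\al\wedge b\Big)+X_\al .
\end{equation}
Any two periodic vector fields satisfy
\[
 \int\big[(\nabla\wedge F)\wedge G+(\nabla\wedge G)\wedge F
 +F\,\nabla\cdot G+G\,\nabla\cdot F\big]=0 .
\]
We apply this to $(M_\al,b)$ and to $(g_\al,D)$. With (\ref{gdot}) it yields
\[
 \frac d{dt}\int g_\al\wedge b=-\int(\rho_\al-\chi_\al)(D+v_\al\wedge b)
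 +\int M_\al\wedge(\nabla\wedge b)-\int g_\al\nabla\cdot D .
\]
Finally, by (\ref{DH}) and since $g$ is odd,
\begin{equation}\label{gradW}
 \sum_{\al'}\int\rho_\al g_{\al'}-\int g_\al\nabla\cdot D=-\nabla_{q_\al}W .
\end{equation}
Adding up, we obtain (\ref{Pdot}).\epf

The energy, the momentum along the flow, and the modulated energy are
\begin{gather*}
 {\cal E}=\sum_\al\mb(\gamma_\al-1)+\tfrac12\|D\|^2+\tfrac12\|b\|^2+W,\qquad
 {\cal P}=\sum_\al u_\al\cdot P_\al+\int u\cdot(D\wedge b),\\
 \cH_0={\cal E}-{\cal P}+\tfrac12\sum_\al m_\al u_\al^2 .
\end{gather*}
We also introduce the Maxwell stress and the magnetic pair force,
\[
 S(F)=\sum_{i,j}\int\big(F_iF_j-\tfrac12F^2\delta_{ij}\big)\partial_ju_i,\qquad
 F_{\al\al'}=\int M_\al\wedge(\nabla\wedge M_{\al'}).
\]

\begin{lemma}\label{balance}
We have $\dot\cH_0=I_{\rm self}+I_{\rm int}+I_{\rm def}$, where
\begin{align*}
 I_{\rm self}={}&-\sum_\al a_\al\cdot(P_\al-m_\al v_\al)
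 -\sum_\al\big(w_\al\cdot\nabla u(q_\al)\big)\cdot(P_\al-m_\al u_\al)\\
 &-\sum_\al\int(\nabla\wedge H)\cdot(M_\al\wedge\tu_\al),\\
 I_{\rm int}={}&\partial_tW+\sum_\al u_\al\cdot\nabla_{q_\al}W
 -\sum_{\al,\al'}u_\al\cdot F_{\al\al'}
 +\sum_\al\int\chi_\al\,\tu_\al\cdot(D+v_\al\wedge b)\\
 &+S(D)+S(H)-\int\partial_tu\cdot(D\wedge b),\\
 I_{\rm def}={}&\sum_\al w_\al\cdot f_\al(q_\al)+\int s\cdot(D+u\wedge b).
\end{align*}
Here $\partial_tW=-\sum_\al\int\psi_\al\partial_t\sigma$.
\end{lemma}
\pf By (\ref{DH}) and (\ref{gdot}),
\begin{align*}
 \frac12\frac d{dt}\big(\|D\|^2+\|b\|^2\big)&=-\int D\cdot(\nabla\wedge M+J)\\
 &=-\sum_\al v_\al\cdot\int(\rho_\al D+g_\al\nabla\cdot D)
 +\int D\cdot(\sigma u+s).
\end{align*}
With (\ref{lor2}) and (\ref{gradW}) it follows that
\begin{equation}\label{Edot}
 \dot{\cal E}=\sum_\al v_\al\cdot X_\al+\partial_tW+\int D\cdot(\sigma u+s).
\end{equation}
Next we use $\int u\cdot[(\nabla\wedge F)\wedge F+F\,\nabla\cdot F]=-S(F)$ for
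$F=D$ and $F=H$. Since $b=H+M$, (\ref{DH}) gives
\begin{align*}
 \int u\cdot\partial_t(D\wedge b)={}&-S(D)-S(H)
 +\int(\nabla\wedge H)\cdot(M\wedge u)\\
 &-\sum_\al\int\chi_\al\,u\cdot(D+v_\al\wedge b)+\int\sigma u\cdot D
 -\int s\cdot(u\wedge b).
\end{align*}
On the other hand, by (\ref{Pdot}),
\begin{align*}
 u_\al\cdot\dot P_\al={}&\int\chi_\al\,u_\al\cdot(D+v_\al\wedge b)
 -\int(\nabla\wedge H)\cdot(M_\al\wedge u_\al)\\
 &+u_\al\cdot\Big(\sum_{\al'}F_{\al\al'}-\nabla_{q_\al}W+X_\al\Big).
\end{align*}
We subtract these expressions from (\ref{Edot}), whereby $\int\sigma u\cdot D$
cancels. The terms of $\dot\cH_0$ which contain $X_\al$ or $\dot u_\al$ are
$w_\al\cdot X_\al-\dot u_\al\cdot(P_\al-m_\al u_\al)$. The claim follows on
inserting $w_\al\cdot X_\al=w_\al\cdot(m_\al a_\al+f_\al(q_\al))$ and
$\dot u_\al=a_\al+w_\al\cdot\nabla u(q_\al)$.\epf

The fields $\bar E$ and $\bar B$ now appear only through $\sigma$ and the
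defects. This is why their strength does not affect the constants.

\subsection{Self-action}

A direct estimate of $I_{\rm self}$ leaves a term $\omega\vb\sqrt N\,\|H\|$.
It would allow $\cK$ to grow to $N\vb^2$, the whole kinetic energy of the
flow. We remove this term by means of the corrector
\begin{equation}\label{Z}
 Z=\sum_\al\big[\psi_\al a_\al+(u_\al\wedge g_\al)\wedge\tu_\al\big].
\end{equation}
By (\ref{u-bd}), Lemma \ref{aux}(a),(c) and $\eps L\ge1$,
\begin{equation}\label{Z-bd}
 |Z|\le C\omega\vb\sum_\al l_\al,\qquad \|Z\|^2\le C\vb^4(N\eps+\Pi).
\end{equation}

\begin{lemma}\label{self}
$\displaystyle\Big|I_{\rm self}+\frac d{dt}\int Z\cdot D\Big|
\le C\big(\omega\cR+\omega^{-1}\|s\|^2\big)$.
\end{lemma}
\pf By spherical symmetry,
$\int g_\al\wedge M_\al=\frac23e_\al^2\|g\|^2v_\al$. In view of (\ref{mass})
and Lemma \ref{aux}(a), this equals $(m_\al-\mb)v_\al+\cO(\eps)$. The terms
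$\int g_\al\wedge M_{\al'}$ with $\al'\ne\al$ are covered by Lemma
\ref{aux}(b). Hence
\begin{equation}\label{Pmv}
 P_\al-m_\al v_\al=\int g_\al\wedge H+\mb(\gamma_\al-1)v_\al+r_\al,\qquad
 \sum_\al|r_\al|\le C(N\eps+\Pi).
\end{equation}
Since $P_\al-m_\al u_\al=(P_\al-m_\al v_\al)+m_\al w_\al$ and $|w_\al|\le2$,
the second sum in $I_{\rm self}$ is bounded by
\[
 C\omega\Big(\|H\|\,\Big\|\sum_\al|w_\al|k_\al\Big\|
 +\sum_\al\big(\gamma_\al w_\al^2+|w_\al|\vb^3+|r_\al|\big)\Big)\le C\omega\cR .
\]
Here we used Lemma \ref{aux}(b),(e). In the first sum, the last two terms of
(\ref{Pmv}) contribute at most $C\omega\vb(\cK+N\vb^3+N\eps)\le C\omega\cR$.
For the remaining term we note that
$\int g_\al\wedge H=\int\psi_\al\nabla\wedge H$. In the third sum we write
$M_\al=u_\al\wedge g_\al+w_\al\wedge g_\al$. The curl of
$(w_\al\wedge g_\al)\wedge\tu_\al$ is bounded by $C\omega|w_\al|k_\al$. After an
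integration by parts, the part containing $w_\al$ is therefore at most
$C\omega\cR$ as well. Altogether, by (\ref{DH}),
\begin{align*}
 I_{\rm self}&=-\int Z\cdot(\nabla\wedge H)+\cO(\omega\cR)\\
 &=-\frac d{dt}\int Z\cdot D+\int\partial_tZ\cdot D-\int Z\cdot J
 +\cO(\omega\cR).
\end{align*}

The corrector does not contain the $v_\al$, so no accelerations appear in
$\partial_tZ$. Put $c_\al=\vb+|v_\al|$. Then (\ref{hyp}) and Lemma
\ref{aux}(a) give
\[
 |\dot u_\al|+|\partial_t\tu_\al|\le C\omega c_\al,\qquad
 |\dot a_\al|\le C\omega\vb c_\al/L,\qquad
 |\partial_t\psi_\al|+|x-q_\al||\partial_tg_\al|\le Cc_\al k_\al .
\]
Using also (\ref{u-bd}) and $l_\al\le Lk_\al$, we find
$|\partial_tZ|\le C\omega\vb\sum_\al c_\al k_\al$. By Lemma \ref{aux}(b),
\[
 \|\partial_tZ\|^2\le C\omega^2\vb^2(N\vb^2+\cK)\le C\omega^2\cR .
\]
Thus $|\int\partial_tZ\cdot D|\le C\omega\cR$. Finally, by (\ref{Z-bd}), Lemma
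\ref{aux}(c) and $\int l_\al|\sigma|\le C\eps$,
\[
 \Big|\int Z\cdot J\Big|\le C\omega\vb(N\eps+\Pi)+\|Z\|\|s\|
 \le C\big(\omega\cR+\omega^{-1}\|s\|^2\big).
\]
This proves the lemma.\epf

\subsection{Interaction}

\begin{lemma}\label{inter} $|I_{\rm int}|\le C\omega\cR$.
\end{lemma}
\pf The first two terms of $I_{\rm int}$ add up to
\[
 \frac12\sum_{\al\ne\al'}e_\al e_{\al'}(u_\al-u_{\al'})\cdot
 \nabla V(q_\al-q_{\al'})
 -\sum_\al\int\psi_\al(\partial_t\sigma+u_\al\cdot\nabla\sigma).
\]
This is at most $C\omega(\Pi+N\eps)$, by Lemma \ref{aux}(d), (\ref{hyp}) and
$\int l_\al\le C\eps^{-2}$.

Since $\nabla\cdot M_\al=0$, we have
$F_{\al\al'}=\sum_j\int M_{\al,j}\nabla M_{\al',j}=-F_{\al'\al}$. The third
term thus equals $-\frac12\sum_{\al\ne\al'}(u_\al-u_{\al'})\cdot F_{\al\al'}$.
We write $u_\al-u_{\al'}=\tu_{\al'}-\tu_\al$ and integrate by parts in the
term with $\tu_\al$. This gives
\[
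 (u_\al-u_{\al'})\cdot F_{\al\al'}
 =\int\Big[M_\al\cdot(\tu_{\al'}\cdot\nabla)M_{\al'}
 +M_{\al'}\cdot(\tu_\al\cdot\nabla)M_\al
 +(\nabla\cdot u)\,M_\al\cdot M_{\al'}\Big].
\]
The integrand is bounded by $C\omega k_\al k_{\al'}$, so the sum is at most
$C\omega\Pi$.

On the support of $\chi_\al$ we have $|\tu_\al|\le C\omega/\eps$. By Lemma
\ref{aux}(c), the fourth term is at most
\[
 C\,\frac\omega\eps\int\sum_\al\chi_\al\Big(|D|+|H|+\sum_{\al'}k_{\al'}\Big)
 \le C\omega\cR .
\]
The last three terms are bounded by
$C\omega(\|D\|^2+\|H\|^2+\vb\|D\|\|b\|)$, and (\ref{b-bd}) applies.\epf

\subsection{The combined estimate}

By (\ref{b-bd}) and the Cauchy--Schwarz inequality, $|I_{\rm def}|$ is at most
$C\omega\cR+C\omega^{-1}(\sum\|f_\al\|_\infty^2+\|s\|^2)$. Lemmas
\ref{balance}--\ref{inter} therefore yield the following.

\begin{lemma}\label{growth}
The corrected energy $\cH=\cH_0+\int Z\cdot D$ satisfies
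\[
 |\dot\cH|\le C\omega\cR
 +C\omega^{-1}\Big(\sum_\al\|f_\al\|_\infty^2+\|s\|^2\Big).
\]
\end{lemma}

\section{Proof of Theorems \ref{stab}--\ref{thm-hall}}

\noindent{\bf Proof of Theorem \ref{stab}\,:} We have to compare $\cH$ with
$\cK$. Let $M^u=\sum_\al u_\al\wedge g_\al$ and $h=b-M^u$. Then
$\sum_\al u_\al\cdot\int g_\al\wedge b=\int b\cdot M^u$. By Lemma
\ref{aux}(a),(b) and (\ref{mass}),
\[
 \|M^u\|^2=\sum_\al(m_\al-\mb)u_\al^2+\cO\big(\vb^2(N\eps+\Pi)\big).
\]
Completing the square, we get
\[
 \tfrac12\|b\|^2-\int b\cdot M^u+\tfrac12\sum_\al(m_\al-\mb)u_\al^2
 =\tfrac12\|h\|^2+\cO\big(\vb^2(N\eps+\Pi)\big).
\]
For the mechanical part,
$\gamma_\al-1-\gamma_\al u_\al\cdot v_\al+\frac12u_\al^2=K_\al+\cO(\vb^4)$.
Also $\sum_\al\int\psi_\al\sigma=\cO(N\eps)$. By (\ref{Z-bd}) and
$\|M^u\|^2\le C\vb^2(N+\Pi)$,
\[
 \Big|\int u\cdot(D\wedge b)\Big|+\Big|\int Z\cdot D\Big|
 \le\tfrac14\|D\|^2+C\vb^2\|h\|^2+C\vb^4(N+\Pi).
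\]
Hence $\cH$ differs from
\[
 \sum_\al\mb K_\al+\tfrac12\|D\|^2+\tfrac12\|h\|^2
 +\tfrac12\sum_{\al\ne\al'}e_\al e_{\al'}V(q_\al-q_{\al'})
\]
by at most $\frac14\|D\|^2+C\vb^2(\|h\|^2+\Pi)+CN(\eps+\vb^4)$.

Since $\|h-H\|^2=\|\sum w_\al\wedge g_\al\|^2\le C(\sum w_\al^2+\Pi)$,
replacing $H$ by $h$ in (\ref{K}) changes $\cK$ by at most a constant factor.
We now apply Lemma \ref{aux}(d),(e). For $v_0$ small and $C_1$ large it shows
that
\[
 C^{-1}\cR\le\cH+C_1N(\eps+\vb^4)\le C\cR .
\]
The theorem follows from Lemma \ref{growth} and Gronwall's lemma.\epf

We turn to the flow (\ref{scal}). By neutrality $N$ is comparable to
$(\eps L)^3$. From (\ref{emhd}) we compute
\[
 \sigma=\eps^3(\nu+\vb^2\nabla\cdot\sE),\qquad
 s=-\eps^3\vb^3(\partial_\tau\sE+\sU\,\nabla\cdot\sE),\qquad
 \bar E+u\wedge\bar B=\eps^3L^2\lambda^2a .
\]
In particular (\ref{hyp}) holds with a fixed $A$, and
$(L/\vb)^2\|s\|^2\le CL^3\vb^2B_*^2$. Since $\varphi$ is even,
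$|\varphi*F-F|\le C\|\nabla^2F\|_\infty$. Therefore
\begin{equation}\label{f-scal}
 \frac L{\vb}\,\|f_\al\|_\infty
 \le C\vb\,|e_\al\eps^3L^2\lambda^2-m_\al|+C\eps^3\vb .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm-emhd}\,:} The first term on the right
of (\ref{f-scal}) vanishes. Both $N$ and $L$ are comparable to $\eps^{-3/2}$,
and $L^3B_*^2$ is comparable to $N\vb^2$. Theorem \ref{stab} thus gives
$\cK(t)\le CN\vb^2\delta^2$, which contains the first assertion.

For the second, note that $(\eps L)^{-1}\le C\sqrt\eps\le C\min\{1,\delta\}$.
By (\ref{DH}),
\begin{align*}
 e\sum_\al\theta(q_\al/L)
 &=\int\theta(x/L)(\sigma+\nabla\cdot D)\,dx+\cO\Big(\frac N{\eps L}\Big)\\
 &=(\eps L)^3\int\theta\nu\,dy
 +\cO\Big(N\vb^2+L^{1/2}\|D\|+\frac N{\eps L}\Big),
\end{align*}
and the error is $\cO(N\delta)$. For the magnetic field we use $B-\bar B=H+M$
and
\[
 \int|H|\le L^{3/2}\|H\|\le CL^3B_*\delta,\qquad
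 \int|M|\le\frac C\eps\sum_\al|v_\al|\le CL^3B_*\,\frac{1+\delta}{\eps L}.
\]
Division by $L^3B_*$ completes the proof.\epf

\noindent{\bf Proof of Theorem \ref{thm-hall}\,:} Now the right side of
(\ref{f-scal}) is at most $C\vb$. Theorem \ref{stab} and (\ref{b-bd}) give
\[
 \|B-\bar B\|^2\le C\big(\cK(0)+N(\eps+\vb^2)+L^3\vb^2B_*^2\big),
\]
which is (\ref{hall-est}). Under (\ref{ener}) we have $\Theta\ge1$, and Lemma
\ref{data}(a) gives $\cK(0)\le C(\Theta N+L^3\vb^2B_*^2)$. It remains to insert
$\vb=B_*/(\eps^3L)$.\epf

Finally we justify Remark (iii). Let $\nu=1$, and let $\rb$ be a fixed smooth
periodic array of ions with mean $\eps^3$, with $L$ a multiple of the period.
Constants may now depend on the array and on $\eps$. Choose a periodic $Y$ with
$\Delta Y=\rb-\eps^3$ and add $-\nabla Y$ to $\bar E$. Then $\sigma$ and $s$ are
as before. With $Y_\al=e_\al\varphi*Y$, the term $I_{\rm def}$ acquires the
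additional contribution
\[
 -\frac d{dt}\sum_\al Y_\al(q_\al)+\sum_\al u_\al\cdot\nabla Y_\al(q_\al).
\]
Its integral up to time $TL/\vb$ is $\cO(NL)$. Hence (\ref{hall-est}) holds
with an extra error $CL/B_*^2$, and the Hall equation is obtained for
$L^{1/2}\ll B_*\ll L$.

\section{Appendix A: Proof of Lemma \ref{aux}}

(a) Let $\Phi=\varphi*(4\pi|x|)^{-1}$, so that
$\psi=\Phi-\eps\Phi(\eps\,\cdot)$. We have
$|\nabla^j\Phi|\le C(1+|x|)^{-1-j}$ for $j\le2$, and $\eps\le2(1+|x|)^{-1}$ on
the support of $\psi$. This gives the pointwise bounds. Moreover
$\|g\|^2=\int\psi\varphi-\int\psi\chi$. The first integral is
$2m_{\rm e}+\cO(\eps)$ and the second is $\cO(\eps)$.
\medskip

\noindent(b) Let $q=q_\al-q_{\al'}$. The integral $\int k_\al k_{\al'}$ vanishes
for $|q|>2/\eps$. It is bounded both by $\|k_\al\|^2\le C$ and by
$\int|x|^{-2}|x-q|^{-2}dx=C/|q|$. Both claims follow.
\medskip

\noindent(c) We expand the squares. Each of
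\[
 \eps^2\int l_\al l_{\al'},\qquad \eps^{-2}\int\chi_\al\chi_{\al'},\qquad
 \int\chi_\al l_{\al'},\qquad \eps^{-1}\int\chi_\al k_{\al'}
\]
is at most $C\eps$, because $\chi_\al\le C\eps^3$, $\int l_\al\le C\eps^{-2}$
and $\int k_\al\le C\eps^{-1}$. They all vanish for $|q|>2/\eps$. The number of
pairs with $|q|\le2/\eps$, including the diagonal, is at most $N+3\Pi/\eps$.
\medskip

\noindent(d) Every ball around the origin contains at least as much of
$\varphi$ as of $\chi$. Hence $g$ points outward, so $\psi\ge0$ and $V\ge0$.
By (a), the upper bounds hold for $\psi*\varphi$. They hold for $\psi*\chi$
since $|\nabla^j\psi*\chi|\le C\eps^{1+j}$ for $j=0,1$. From
$\Phi\ge(4\pi(1+|x|))^{-1}$ we obtain
\[
 V(x)\ge(\psi*\varphi)(x)\ge\frac1{4\pi(2+|x|)}-C\eps\ge\frac c{1+|x|}
 \qquad\mbox{for }|x|\le c/\eps,
\]
if $c$ and $\eps_0$ are small enough, depending only on $\varphi$. This takes
care of the pairs in $\Pi$ with $|q|\le c/\eps$.

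Each remaining pair contributes at most $C\eps$. To count them, divide
$\Lambda$ into equal cubes with side between $c/(4\eps)$ and $c/(2\eps)$, and
let $N_i$ be the occupation numbers. Each cube lies within distance $2/\eps$ of
a bounded number of others. Since $2N_iN_j\le N_i^2+N_j^2$, the number of pairs
is at most $C\sum N_i^2$. Two charges in the same cube have $V\ge C^{-1}\eps$.
Therefore $\eps\sum N_i^2\le N\eps+C\sum_{\al\ne\al'}V(q_\al-q_{\al'})$.
\medskip

\noindent(e) We drop the index $\al$. The first claim follows from $|u|\le1/4$
and
\[
 K=\gamma\,\frac{w^2-|u\wedge w|^2}{1-u\cdot v+\sqrt{(1-u^2)(1-v^2)}} .
\]
Distinguishing $|w|\le1/4$ from $|w|>1/4$, we see that
$\gamma\le C(1+\gamma w^2)$. Hence
$(\gamma-1)|v|\le\gamma|v|^3\le C\gamma(w^2+\vb^3)\le C(\gamma w^2+\vb^3)$.\epf

\section{Appendix B: Proof of Lemma \ref{data}}

(a) We expand $\|D+\sum g_\al\|^2$ and integrate by parts. By the constraint in
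(\ref{DH}),
\[
 \|E-\bar E\|^2=\|D\|^2+\sum_{\al,\al'}e_\al e_{\al'}V(q_\al-q_{\al'})
 -2\sum_\al\int\psi_\al\sigma .
\]
Lemma \ref{aux}(d) then gives $\|D\|^2+\Pi\le C(\|E-\bar E\|^2+N)$, and Lemma
\ref{aux}(b) gives $\|H\|^2\le C(\|B-\bar B\|^2+N+\Pi)$. The claim follows,
since $|w_\al|\le2$ and $N\le\sum\gamma_\al$.
\medskip

\noindent(b) We choose $H=0$, and for $D$ the gradient field with
$\nabla\cdot D=\sum\chi_\al-\sigma$. The corresponding $E$ and $B$ satisfy the
constraints. Then $\|D\|$ is the $\dot H^{-1}(\Lambda)$ norm of
\[
 \sum_\al(\chi_\al-{\mathbb E}\chi_\al)+(\chi*\rb-\rb)-\nabla\cdot\bar E .
\]
By independence and the Sobolev inequality, the squared norm of the first term
has expectation at most $CN\|\chi\|_{L^{6/5}}^2\le CN\eps$. Since
$|\int\chi(x)e^{ik\cdot x}dx-1|\le|k|/\eps$, that of the second is at most
$\eps^{-2}\|\rb\|^2\le CN\eps$. That of the third is at most
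$\|\bar E\|^2\le CL^3\vb^2B_*^2$. Finally,
${\mathbb E}\,\Pi\le CN^2L^{-3}\eps^{-2}\le CN\eps$.\epf

\end{document}
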